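# The order of gravitational descendants needed to reconstruct all correlators

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kontsevich and Manin expressed the correlators $\langle\tau_{d_1}\gamma_1\dots\tau_{d_n}\gamma_n\rangle_{g,\beta}$ of a projective manifold $V$ through its Gromov–Witten classes. The known refinements of their theorem retain, in genus $g$, descendants of order up to $g-1$. We prove that suitably modified descendants of order at most $g/3+1$ suffice, and we determine exactly which insertions are needed. If $V$ satisfies the Virasoro constraints, conventional descendants of order at most $\sqrt{2g}+\frac12\dim V+1$ suffice. Among consequences of the axioms, the first result is optimal and the second has the optimal order of growth. In particular, in every genus $g\ge2$ the axioms and the Virasoro constraints together fail to reduce descendants to primary correlators.

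## 0. Introduction

Let $V$ be a connected smooth complex projective variety of dimension $\delta$. We ask which of the correlators
$$\langle\tau_{d_1}\gamma_1\dots\tau_{d_n}\gamma_n\rangle_{g,\beta},\qquad \gamma_i\in H^*(V),$$
one must know in order to calculate all of them. We call $d$ the *order* of $\tau_d\gamma$.

The main theorem of [KM2] (Theorems 1.2 and 2.2, cf. also [Gi]) reduces the correlators to integrals of cotangent classes of $\overline M_{g,n}$ against Gromov–Witten classes. Building on [I1] and [FP], it was shown in [CJWZ] that for $g\ge1$ the correlators with $\sum d_i\le g-1$ suffice; see also [JW]. As far as we know, this is the best result valid for all $V$ and $g$. It leaves descendants of all orders up to $g-1$. For $g\ge 2$ we prove the following.

(i) *Let $\sigma_d$ be the descendant defined by the cotangent class of $\overline M_{g,1}$, and fix generators of the ring $H^*(V)$. In genus $g$ one needs only the insertions $\sigma_d(\gamma_1\cdots\gamma_j)$, where the $\gamma_i$ are generators and*
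$$3d+2j\le g+3.$$

(ii) *If $V$ satisfies the Virasoro constraints, one needs only the conventional correlators with $d_i\le\sqrt{2g}+\delta/2+1$ for all $i$.*

(iii) *No nonconstant insertion in (i) can be eliminated by the axioms of [KM1]. In (ii), neither the growth $\sqrt g$ nor the term $\delta/2$ can be improved by these axioms and the Virasoro constraints.*

Statement (i) is unconditional. A proof of the hypothesis of (ii) for all $V$ is presented in the recent preprint [LW]. Its authors state that they have not yet verified it, so we keep the hypothesis explicit and use [LW] nowhere.

In §1 we collect the reduction rules. In §2 we deduce (i) from the relations of [PPZ]. The classes defining $\sigma_d$ come from [GKP], cf. also [KK]. The case $j=0$ is the theorem of Morita and Ionel that $\kappa_1,\dots,\kappa_{[g/3]}$ generate the tautological ring of $M_g$ ([Mo], [I2], cf. [Y]). In genus two the relevant relations are those of [G1] and [BP], used for reconstruction in [W].

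In §3 we prove (ii) by a recursion which closes gaps in the set of orders. It treats descendants as 1-forms on a line. The same realization of the modules of [FF] underlies Dotsenko's proof of the rational hit conjecture [D]. For projective spaces, Virasoro constraints and recursion relations were combined in a different way in [Ga].

In §4 we prove (iii) by constructing, on suitable varieties, a second solution of the axioms. We use the isotropic deformations of [PZ], products of surface bundles as in [Mi], and nested bounding pairs as in [CF].

## §1. Reduction rules

**1.1. Systems of correlators.** Put $H=H^*(V,\mathbf C)$ and $\mathfrak m=H^{>0}(V,\mathbf C)$. We omit the signs caused by permuting odd classes, and write $\gamma_S=\prod_{i\in S}\gamma_i$.

Consider maps $I_{g,n,\beta}:H^{\otimes n}\to H^*(\overline M_{g,n},\mathbf C)$. By *the axioms* we mean those of [KM1], §2, except the motivic one. They are effectivity, $S_n$-covariance, grading, fundamental class, divisor, mapping to a point, splitting, and genus reduction. For a tautological class $\eta$ on $\overline M_{g,n}$ put
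$$\langle\eta\,|\,\gamma_1,\dots,\gamma_n\rangle_{g,\beta}=\int_{\overline M_{g,n}}\eta\; I_{g,n,\beta}(\gamma_1\otimes\dots\otimes\gamma_n).$$
Let $\psi_i$ be the cotangent classes of $\overline M_{g,n}$. Taking $\eta=\prod\psi_i^{d_i}$ gives the modified correlators $\langle\prod\tau_{0,d_i}\gamma_i\rangle_{g,\beta}$ of [KM2].

Theorem 2.2 of [KM2] says that in the stable range, after summing over $\beta$ with weights $Q^\beta$, one may substitute
$$\tau_d\gamma\ \longmapsto\ \tau_{0,d}\gamma+\sum_{e<d}\tau_{0,e}\,U_{d-e}\gamma.\tag{1}$$
The matrix elements of the $U_k$ are generating series of two-point genus zero correlators of nonzero degree.

A *system* on $V$ is a collection of maps $I_{g,n,\beta}$ satisfying the axioms, together with correlators related to them by (1). Unstable correlators of degree zero are zero. The system defined by stable maps will be called *geometric*. Its correlators of genus $0$ and $1$ reduce to primary ones ([KM2], §1, and [CJWZ]).

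**1.2. Calculation modulo lower terms.** Fix $g\ge2$ and $\beta$, and drop them from the notation. A correlator of genus $g'$ and degree $\beta'$ is *lower* if $g'\le g$, the class $\beta-\beta'$ is effective, and $(g',\beta')\ne(g,\beta)$.

We write $a\equiv b$ if $a-b$ equals a polynomial in lower correlators, the same for all systems on $V$. The congruences below come from explicit substitutions, so induction on $(g,\beta)$ turns them into algorithms.

Let $p$ denote a forgetful map, and let $\tilde\kappa_a=p_*\psi_{n+1}^{a+1}$. A stable graph *has rational tails* if one of its vertices, the *main* one, carries the whole genus. Let $\iota_S$ be the gluing map onto the divisor $D_S$ where the points of $S$ lie on a rational tail. Then
$$\Big\langle\prod\tau_{d_i}\gamma_i\Big\rangle\equiv\Big\langle\prod\psi_i^{d_i}\,\Big|\,\gamma_1,\dots,\gamma_n\Big\rangle,\tag{2}$$
$$\langle\eta\,|\,\gamma_1,\dots,\gamma_n,1\rangle=\langle p_*\eta\,|\,\gamma_1,\dots,\gamma_n\rangle,\tag{3}$$
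$$\langle\eta\,|\,\gamma_1,\dots,\gamma_n\rangle\equiv0\quad\text{if $\eta$ is a decorated stratum with no vertex of genus } g,\tag{4}$$
$$\langle\iota_{S*}(\eta'\otimes\eta'')\,|\,\gamma_1,\dots,\gamma_n\rangle\equiv\Big(\int\eta''\Big)\,\langle\eta'\,|\,\gamma_S,(\gamma_i)_{i\notin S}\rangle.\tag{5}$$
In (5) the class $\eta''$ lives on the factor of genus zero.

Indeed, (2) follows from (1), and (3) is the fundamental class axiom. By (3), the classes $\tilde\kappa_a$ can be traded for extra arguments equal to $1$. The splitting and genus reduction axioms then express the integral over a decorated stratum through correlators attached to its vertices. All of these are lower unless one vertex has genus $g$ and degree $\beta$. In that case the other vertices have genus and degree zero, and they contribute cup products. This gives (4) and (5).

Call a monomial $x=\prod\tau_{d_i}\gamma_i$ *reduced* if for each $i$ either $\gamma_i\in\mathfrak m$ has pure Hodge type, or $\gamma_i=1$ and $d_i\ge2$. Define its *height* by
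$$\operatorname{ht}x=\sum d_i-\#\{i:\gamma_i=1\}.$$
The string and dilaton equations, which follow from (2) and (3), make every correlator congruent to a combination of reduced ones.

**1.3. Lemma.** *A reduced correlator of height $D\ge g$ is congruent to a linear combination of reduced correlators of smaller height.*

**Proof.** Forget the points carrying the class $1$. The usual formula for the direct image of a monomial in the $\psi_i$ is triangular. Hence the reduced correlators of height $D$ have the same span, modulo $\equiv$, as the expressions $\langle\eta\,|\,\gamma_1,\dots,\gamma_n\rangle$ with $\gamma_i\in\mathfrak m$ and $\eta$ a monomial of degree $D$ in the $\psi_i$ and $\tilde\kappa_a$.

By [FP], Proposition 2, for $D\ge g$ such an $\eta$ is a combination of decorated strata with at least one edge. Rules (4) and (5) replace each of them by zero or by a multiple of a monomial of smaller degree. The arguments remain in $\mathfrak m$. ∎

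## §2. Reconstruction from the axioms

**2.1. The descendants $\sigma_d$.** Let $\omega_i$ be the pullback of the cotangent class of $\overline M_{g,1}$ under the map keeping only the $i$-th point. Let $\kappa_a$ be the pullback of Mumford's class from $\overline M_g$. Put
$$\langle\sigma_{d_1}\gamma_1\dots\sigma_{d_n}\gamma_n\rangle=\langle\omega_1^{d_1}\cdots\omega_n^{d_n}\,|\,\gamma_1,\dots,\gamma_n\rangle.$$
By (3), inserting $\sigma_{a+1}1$ amounts to multiplying by $\kappa_a$, and we use the two notations interchangeably. The bracket is therefore a linear function on
$$P=\operatorname{Sym}\Big(\bigoplus_{d\ge0}\sigma_dH\Big)\Big/\big(\sigma_01,\ \sigma_11-(2g-2)\big).$$

Fix homogeneous generators of the ring $H$ lying in $\mathfrak m$. For generators $\gamma_1,\dots,\gamma_j$, where $j\ge0$ and repetitions are allowed, give $\sigma_d(\gamma_1\cdots\gamma_j)$ the *weight*
$$w(d,j)=3d+2j-3.$$

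**2.2. Theorem.** *Every correlator of genus $g\ge2$ is congruent to a linear combination of correlators all of whose insertions have the form $\sigma_d(\gamma_1\cdots\gamma_j)$ with $3d+2j\le g+3$.*

For example, genus two requires only $\sigma_0\gamma$, $\sigma_0(\gamma\gamma')$ and $\sigma_1\gamma$. In genus three one adds $\sigma_0(\gamma\gamma'\gamma'')$ and $\sigma_21$. In terms of the usual cotangent classes we get the following.

**2.3. Corollary.** *Every correlator of genus $g\ge2$ is congruent to a linear combination of the expressions*
$$\langle\kappa_{a_1}\cdots\kappa_{a_m}\psi_1^{d_1}\cdots\psi_n^{d_n}\,|\,\gamma_1,\dots,\gamma_n\rangle,\qquad a_\nu\le\frac g3,\quad d_i\le\frac{g+1}3 .$$

We first explain how a tautological relation produces an element of $P$.

**2.4. Symbols.** A *standard monomial* in $n$ arguments is an expression $\kappa_{a_1}\cdots\kappa_{a_m}\prod_A\sigma_{d_A}\gamma_A$. Here $a_\nu\ge1$, and $A$ runs over the blocks of a partition of $\{1,\dots,n\}$.

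Let $\mathcal C^n_G$ be the $n$-th fibre power of the universal curve over $M_G$. To the monomial above we attach the class $\kappa_{a_1}\cdots\kappa_{a_m}\prod_A\Delta_A\omega_A^{d_A}$ on $\mathcal C^n_G$. Here $\Delta_A$ is the diagonal where the points of $A$ coincide, and $\omega_A$ is their common cotangent class. In a fixed degree these classes are linearly independent for large $G$ ([Mi], [L]).

Let $\eta$ be a linear combination of decorated graphs with rational tails and $n$ legs, where the genus $G$ of the main vertex is left unspecified. For a monomial $x=\prod\sigma_{e_k}\gamma'_k$ put
$$\langle\eta\,|\,\gamma\rangle_x=\Big\langle p^*\eta\cdot\prod\omega_{n+k}^{e_k}\,\Big|\,\gamma,\gamma'\Big\rangle.$$

**2.4.1. Lemma.** *There is a unique combination $\operatorname{sb}\eta$ of standard monomials, independent of $G$, which represents the direct image of $\eta$ on $\mathcal C_G^n$ for every $G\ge2$. Moreover,*
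$$\langle\eta\,|\,\gamma\rangle_x\equiv\langle\operatorname{sb}\eta\cdot x\rangle .$$

**Proof.** The bracket $\langle\ |\ \rangle_x$ satisfies (3) and (4) because the original bracket does. It also satisfies (5). In fact, if some of the additional points lie on the rational tail, then the class on that tail is the pullback of $\eta''$, since the $\omega_i$ come from the other component. Its integral is zero.

The usual comparison formulas give
$$\psi_i=\omega_i+\sum_{S\ni i}D_S,\qquad\tilde\kappa_a=\kappa_a+\sum_i\omega_i^a+\dots\tag{6}$$
The dots stand for decorated graphs with rational tails and at least one edge, with coefficients independent of $G$. Thus $\eta$ is a polynomial in the $\kappa_a$ and $\omega_i$ plus a combination of classes $\iota_{S*}(\eta'\otimes\eta'')$.

The polynomial has an evident symbol. To $\iota_{S*}(\eta'\otimes\eta'')$ we assign $(\int\eta'')\operatorname{sb}\eta'$, with $\gamma_S$ as the argument at the node. By induction on $n$, this rule computes both the direct image and the bracket. Uniqueness follows from linear independence. ∎

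By (2), every correlator is now congruent to $\langle y\rangle$ for some $y\in P$. Consider the ideal
$$\mathcal N=\{y\in P:\ \langle yx\rangle\equiv0\text{ for all }x\in P\}.$$
Define the symbol of an arbitrary combination of decorated graphs by discarding the graphs which have no main vertex. By (4) and the lemma, *the symbol of a tautological relation in genus $g$ lies in $\mathcal N$.*

**2.5. The 3-spin relations.** Put
$$B_0(T)=\sum_{m\ge0}\frac{(6m)!}{(2m)!(3m)!}(-T)^m=\exp\sum_{a\ge1}l_aT^a,$$
$$B_1(T)=\sum_{m\ge0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(2m)!(3m)!}(-T)^m.$$
Thus $l_1=-60$ and $B_1=1+84T+\dots$

Let $\mathcal R^e_{G,j}$ be the class $\mathcal R^e_{G,(1,\dots,1)}$ of [PPZ] on $\overline M_{G,j}$. It is the degree $e$ part of a sum over stable graphs, formed as follows.

- Each vertex $v$ carries a variable $\zeta_v$ with $\zeta_v^2=1$, and the factor $\exp(-\sum l_a\zeta_v^a\tilde\kappa_a)$.
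- Each leg at $v$ carries $\zeta_vB_1(\zeta_v\psi)$.
- Each edge carries a universal series in the adjacent $\zeta$ and $\psi$.
- One takes the coefficient of $\prod\zeta_v^{g(v)-1}$ and divides by $2^{h^1(\Gamma)}|\operatorname{Aut}\Gamma|$.

We use two results of [PPZ]. The first is their Theorem 1:
$$\mathcal R^e_{G,j}=0\quad\text{if}\quad3e>G-1+j.\tag{7}$$
The second is the formula for the shifted 3-spin class of Witten obtained in their §3:
$$\sum_m\frac{y^m}{m!}\,p_*W_{G,j+m}(1,\dots,1)=2^G\sum_e1728^{-e}\Big(\frac y3\Big)^{(G-1+j-3e)/2}\mathcal R^e_{G,j}.$$
Differentiating it in $y$, we obtain
$$p_*\mathcal R^{e+1}_{G,j+1}=288\,(G-1+j-3e)\,\mathcal R^e_{G,j}.\tag{8}$$

The part of $\mathcal R^e_{G,j}$ with rational tails depends only on the parity of $G$. Denote it by $\mathcal R(d,j)$ when $e=d+j-1$ and $G\equiv d\pmod 2$. By (7),
$$\operatorname{sb}\mathcal R(d,j)\in\mathcal N\quad\text{if }g-d\text{ is even and }w(d,j)>g.\tag{9}$$
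Let $c(d,j)$ be the coefficient of the one-factor monomial $\sigma_d(\gamma_1\cdots\gamma_j)$ in $\operatorname{sb}\mathcal R(d,j)$. We allow $d=-1$, with $c(-1,j)=0$.

**2.5.1. Lemma.** *a) If $d\ge0$ and $w(d,j)>0$, then $(-1)^{d+j}c(d,j)>0$.*

*b) The terms of $\operatorname{sb}\mathcal R(d-1,j+1)$ containing the factor $\sigma_0\gamma_{j+1}$ add up to $\operatorname{sb}\mathcal R(d,j)\cdot\sigma_0\gamma_{j+1}$.*

**Proof.** a) For large $G$ of the appropriate parity, (8) reads
$$\operatorname{sb}\mathcal R(d,j+1)\big|_{\gamma_{j+1}=1}=288\,\big(G-1-w(d,j)\big)\operatorname{sb}\mathcal R(d,j),$$
where $\sigma_01=0$ and $\sigma_11=2G-2$. Suppose that $j\ge1$ or $d\ge2$. The coefficient of $\sigma_d(\gamma_1\cdots\gamma_j)$ on the left is $c(d,j+1)$ plus a constant multiple of $2G-2$. Both sides are polynomials in $G$, so we may put $G=1$ and get
$$c(d,j+1)=-288\,w(d,j)\,c(d,j).\tag{10}$$
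The definition and (6) give the initial values
$$c(0,1)=1,\qquad c(1,1)=60+84,\qquad c(d,0)=-l_{d-1}\quad(d\ge2).$$

The coefficient of $T^m$ in $B_0(-T/288)$ is $(6m-1)!!/\big((2m)!\,6^{2m}\big)$. This is the number of trivalent graphs with $2m$ vertices, each counted with weight $1/|\operatorname{Aut}|$. The logarithm counts connected graphs, so $(-1)^al_a>0$. Now $c(0,2)=288$ by (10), and the assertion follows from (10) by induction on $j$.

b) Multiples of $\omega_{j+1}$, and classes supported on a divisor $D_S$ with $j+1\in S$, have no factor $\sigma_0\gamma_{j+1}$ in their symbols. We therefore work modulo such classes.

Then the leg $j+1$ sits at the main vertex and $\psi_{j+1}=0$. The strata and their remaining decorations agree with their pullbacks under forgetting this leg. The factor of the leg reduces to $\zeta$, which only changes the required parity of the genus. Hence $\mathcal R(d-1,j+1)$ reduces to $p^*\mathcal R(d,j)$. ∎

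**2.6. Proof of Theorem 2.2.** Let $w(d,j)>g$. We claim that, modulo $\mathcal N$, the element $\sigma_d(\gamma_1\cdots\gamma_j)$ is a combination of standard monomials in $\gamma_1,\dots,\gamma_j$ which have the same degree and at least two factors.

If $g-d$ is even, this follows from (9) and Lemma 2.5.1 a).

If $g-d$ is odd, then $w(d,j)-g$ is even. Hence $w(d-1,j+1)=w(d,j)-1>g$, and $\mathcal R(d-1,j+1)$ comes from a relation in genus $g$. Multiply this relation by $\omega_{j+1}$, take the symbol, and put $\gamma_{j+1}=1$.

Multiplication by $\omega_{j+1}$ raises by one the order of the factor containing $\gamma_{j+1}$. So $\sigma_d(\gamma_1\cdots\gamma_j)$ can arise only from the two monomials
$$\sigma_{d-1}(\gamma_1\cdots\gamma_{j+1})\qquad\text{and}\qquad\sigma_d(\gamma_1\cdots\gamma_j)\,\sigma_0\gamma_{j+1}.$$
By Lemma 2.5.1 b), its coefficient is
$$c(d-1,j+1)+(2g-2)\,c(d,j).$$
By part a), the second term has sign $(-1)^{d+j}$, and the first has the same sign or vanishes. This proves the claim.

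Every factor of the resulting monomials has either fewer than $j$ generators, or $j$ generators and order less than $d$. Lexicographic induction on $(j,d)$ shows that the algebra $P/\mathcal N$ is generated by the insertions of weight at most $g$. ∎

**2.7. Proof of Corollary 2.3.** Use the claim of 2.6 only for $j=0$, and for $j=1$ with an arbitrary $\gamma_1\in\mathfrak m$. These relations eliminate $\kappa_a$ for $3a>g$ and $\sigma_d\gamma_1$ for $3d>g+1$. They preserve the number of factors with argument in $\mathfrak m$.

By (6), the symbol of $\prod\kappa_{a_\nu}\prod\psi_i^{d_i}$ is $\prod\kappa_{a_\nu}\prod\sigma_{d_i}\gamma_i$ plus monomials with fewer such factors. Induction on the number of these factors finishes the proof. ∎

## §3. Reconstruction from the Virasoro constraints

**3.1. The constraints.** For $\gamma\in H^{p,q}$ put $b(\gamma)=p+(1-\delta)/2$. Define the numbers $[x]^l_i$ by
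$$\prod_{k=0}^l(u+x+k)=\sum_i[x]^l_i\,u^i.$$
Choose a Hodge basis $\Delta_a$ of $H$ and put $b_a=b(\Delta_a)$. Let $\mathsf c$ be the matrix of multiplication by $c_1=c_1(V)$. Let $t^a_m$ be the coordinate dual to $\tau_m\Delta_a$, and let $\tilde t$ be obtained from $t$ by subtracting $1$ from the coordinate of $\tau_11$.

The operators of Eguchi–Hori–Xiong and Katz ([EHX], [G2]) are
$$\begin{aligned}L_l={}&\sum[b_a+m]^l_i\,(\mathsf c^i)_a^{a'}\,\tilde t^a_m\,\partial_{a',m+l-i}\\&+\frac\hbar2\sum(-1)^{m+1}[-b_a-m]^l_i\,(\mathsf c^i)^{aa'}\,\partial_{a,m}\partial_{a',l-m-i-1}+\frac1{2\hbar}\sum(\mathsf c^{l+1})_{aa'}t_0^at_0^{a'}.\end{aligned}$$
For $l=0$ one adds a constant, which is a combination of Chern numbers. Derivatives with a negative index are zero. Put $\mathcal Z=\exp\sum\hbar^{g-1}F_g$, where $F_g$ is the generating function of the correlators of genus $g$. The *Virasoro constraints* are the equations $L_l\mathcal Z=0$ for $l\ge-1$.

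In this section $\equiv$ refers to systems satisfying these equations. Put $s_0=\max(2,\lceil\delta/2\rceil)$. A monomial has a *gap at $s$* if it has a factor of order greater than $s$, but no factor of order $s$.

**3.2. Theorem.** *Assume the Virasoro constraints. Every correlator of genus $g\ge2$ is congruent to a linear combination of reduced correlators which have height at most $g-1$ and no gap at any $s\ge s_0$. Every order $d$ occurring in such a correlator satisfies*
$$d(d-1)\le2g-2+(s_0-1)(s_0-2).\tag{11}$$
*In particular, $d\le\sqrt{2g-2}+s_0-1$.*

For $\delta\le4$, condition (11) is simply $d(d-1)\le 2g-2$.

**3.3. The constraints modulo lower terms.** Let $\mathcal L_l$ be the derivation defined by
$$\mathcal L_l(\tau_m\gamma)=\sum_i[b(\gamma)+m]^l_i\,\tau_{m+l-i}(c_1^i\gamma),$$
and let $\mathcal L^0_l$ be its part with $i=0$. For $l\ge1$ and a reduced monomial $y$, the coefficient of $\hbar^{g-1}Q^\beta$ in $\mathcal Z^{-1}L_l\mathcal Z$ gives
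$$\langle\mathcal L_ly\rangle-\langle\mathcal L_l(\tau_11)\,y\rangle+\sum\mathrm{const}\cdot\langle\tau_m(c_1^i\gamma')\,y''\rangle\equiv0.\tag{12}$$
In the last sum $y=y'y''$, the class $\gamma'$ is the product of the arguments of $y'$, and $m\le l-1$.

This sum comes from the second order part of $L_l$. All terms of that part are lower, except the products in which one factor has genus and degree zero. A nonzero correlator of genus and degree zero has at least three insertions of order zero. At least two of them belong to $y'$. Since $y$ is reduced, *the class $\gamma'$ lies in $\mathfrak m^2$.*

For a reduced monomial $x$, let $k_1(x)$ be the number of factors which have positive order and argument in $\mathfrak m$. For $s\ge2$, let $k_s(x)$ be the number of all factors of order at least $s$.

Call $x'$ *simpler* than $x$ if $\operatorname{ht}x'<\operatorname{ht}x$, or if the heights are equal and the sequence $(k_1,k_2,\dots)$ is lexicographically *greater* for $x'$. Only finitely many such sequences occur for a given height. Hence there is no infinite chain of successively simpler monomials.

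**3.4. Proposition.** *If a reduced monomial $x$ has a gap at some $s\ge s_0$, then $\langle x\rangle$ is congruent to a linear combination of correlators of simpler reduced monomials.*

**Proof.** Write $x=x^+x^-$, where $x^+=\prod_{i=1}^k\tau_{d_i}\gamma_i$ has all $d_i>s$, and all orders in $x^-$ are less than $s$. Put $v_i=b(\gamma_i)+s$. Since $s\ge\delta/2$, we have $v_i>0$. Define a linear map on $\mathbf C[z_1,\dots,z_k]$ by
$$E(z_1^{a_1}\cdots z_k^{a_k})=\prod_{i=1}^k\Gamma(v_i+a_i)\,\tau_{s+a_i}\gamma_i .$$
Put $\theta_i=z_i\,\partial/\partial z_i+v_i$. The identity $\Gamma(u)\,[u]^l_0=(u+l)\,\Gamma(u+l)$ gives
$$\mathcal L^0_lE(f)=E\Big(\sum_i\theta_i(z_i^lf)\Big).$$

Let $e_m$ be the elementary symmetric polynomials in $z_1,\dots,z_k$. Each $z_i$ is a root of $\prod_m(u-z_m)$, so for every $i$
$$\sum_{l=1}^k(-1)^{l-1}e_{k-l}\,z_i^l=e_k.$$
Because of the gap, $x^+$ is a nonzero multiple of $E(e_kf)$ for some monomial $f$. The last two formulas yield
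$$\sum_{l=1}^k(-1)^{l-1}\mathcal L^0_lE(e_{k-l}f)=E\Big(\sum_i\theta_i(e_kf)\Big)=\Big(\sum_i\big(d_i+b(\gamma_i)\big)\Big)E(e_kf).\tag{13}$$
The scalar on the right is positive.

Apply (12) to $E(e_{k-l}f)\,x^-$, and add the results for $l=1,\dots,k$ with signs $(-1)^{l-1}$. By (13), the terms where $\mathcal L_l^0$ acts on $E(e_{k-l}f)$ add up to a nonzero multiple of $\langle x\rangle$. It remains to check that all other terms are simpler than $x$.

Put $D=\operatorname{ht}x$. Each monomial $y$ of $E(e_{k-l}f)\,x^-$ is reduced, has height $D-l$, and has the same $k_1,\dots,k_s$ as $x$. The remaining terms of (12) are reduced and are of four kinds.

1. Terms of the last sum. Their height is at most $(D-l)+(l-1)<D$.
2. Terms containing $c_1^i$ with $i\ge1$. If the affected argument lies in $\mathfrak m$, the height is $D-i$. If it is $1$, including the case of $\tau_11$, the height is $D+1-i$. In the latter case, for $i=1$, the number $k_1$ increases.
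3. Terms where $\mathcal L_l^0$ acts on a factor of $x^-$ of order $m<s$. The height is $D$, the number $k_{m+1}$ increases, and none of $k_1,\dots,k_s$ decreases.
4. The term $(\tau_{l+1}1)\,y$. The height is $D$, the number $k_1$ is unchanged, and $k_2$ increases.

All of these are simpler than $x$. ∎

**3.5. Proof of Theorem 3.2.** Apply Lemma 1.3 and Proposition 3.4 as long as possible. Each step passes to simpler monomials, so the process terminates. This proves the first assertion.

Let $d$ be the largest order in a remaining monomial. If $d<s_0$, then (11) is clear. Otherwise all orders $s_0,s_0+1,\dots,d$ occur, and
$$g-1\ \ge\ \sum_{s=s_0}^d(s-1)=\frac{d(d-1)-(s_0-1)(s_0-2)}2 .$$
Finally, (11) says that $(d-\frac12)^2\le2g-2+(s_0-\frac32)^2$, which gives the last bound. ∎

## §4. Optimality

**4.1. Theorem.** *Let $g\ge2$.*

*a) Let $3d+2j\le g+3$ and $(d,j)\ne(0,0),(1,0)$. There exist a variety $V$, a set of generators of $H$ containing $\gamma_1,\dots,\gamma_j$, and a system on $V$ with the following properties. Its correlators differ from the geometric ones in genus $g$. However, in all genera and degrees, its $\sigma$-correlators of products of generators are the geometric ones unless they contain $\sigma_d(\gamma_1\cdots\gamma_j)$. In genus $0$ and $1$ the two systems coincide.*

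*b) Let $r\ge1$ and $\delta\ge7$. Assume that either*
$$r(3r+1)\le2g,\qquad\text{or}\qquad3r\le g+1\ \text{ and }\ \delta=2r+5.$$
*There exist a variety $V$ of dimension $\delta$ and a system on $V$ with the following properties. Both this system and the geometric one satisfy the Virasoro constraints. Their correlators with all $d_i<r$ agree in all genera and degrees. Some of their correlators of genus $g$ differ.*

The two pairs excluded in a) correspond to the constants $\sigma_01$ and $\sigma_11$. In b) one may take $r=1$ for every $g\ge2$, and then all primary correlators agree.

**4.2. Families of surfaces.** A *piece of genus $h$* is a smooth oriented bundle $E\to N$ over a closed oriented manifold, together with classes $u_1,\dots,u_j\in H^*(E,\partial E)$ of square zero. Its fibre is a surface of genus $h$ with one boundary circle, and the bundle is trivialized near the boundary.

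Cap off the fibres by discs. Let $\pi$ be the projection and let $\omega$ be the Euler class of the vertical cotangent bundle. We evaluate a standard monomial in $j$ arguments on a piece by substituting $\pi_*(\omega^du_A)$ for $\sigma_d\gamma_A$ and integrating over $N$.

Consider formal linear combinations of pieces having the same $h$, the same $\dim N$, and the same degrees of the $u_i$. Such a combination is *primitive of type $(d,j)$* if $\sigma_d(\gamma_1\cdots\gamma_j)$ takes a nonzero value on it and all other standard monomials vanish on it.

**4.2.1. Lemma.** *For $(d,j)\ne(0,0),(1,0)$ there is a primitive combination of type $(d,j)$ and genus $\max(w(d,j),0)$. The parities of the $u_i$ can be prescribed.*

**Proof.** To change the parity of $u_i$, multiply the base by a circle and multiply $u_i$ by the generator of $H^1(S^1)$. So we may ignore parities.

For type $(0,1)$, take a disc with its relative fundamental class. For type $(0,2)$, take a surface of genus one with a basis of $H^1$. In both cases $N$ is a point.

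For type $(a+1,0)$ with $a\ge1$, let $\Gamma_h$ be the mapping class group of a surface of genus $h$ with one boundary circle. The stabilization map $H_k(\Gamma_h)\to H_k(\Gamma_{h+1})$ is onto for $3k\le2h$ ([Bo], [RW]). The classes $\kappa_i$ are stably algebraically independent [Mi]. Hence some class in $H_{2a}(\Gamma_{3a},\mathbf Q)$ pairs nontrivially with $\kappa_a$ and trivially with all other monomials. By Thom's theorem, a multiple of it is represented by a manifold, and hence by a piece.

We now pass from type $(d,j)$ and genus $h$ to type $(d,j+1)$ and genus $h+2$. Let $\Sigma$ be a closed surface of genus two. For $\epsilon=0,1$, choose two disjoint annuli with homologous nonseparating cores, such that their complement consists of a surface $T$ of genus $\epsilon$ and a surface $T'$ of genus $1-\epsilon$. Fix a disc in each of $T$ and $T'$.

Let $\vartheta\in\mathbf R/\mathbf Z$ be the angular coordinate on the annuli, oriented so that the cores are homologous. Let $\rho$ be a function equal to $1$ on $T$, equal to $0$ on $T'$, and independent of $\vartheta$. The formula $\vartheta\mapsto\vartheta+\rho$ defines a diffeomorphism $\varphi$ of $\Sigma$ supported in the annuli.

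Choose a closed 1-form $\nu$ which equals $d\vartheta$ on the annuli and vanishes near the two discs. Then $\varphi^*\nu=\nu+d\rho$. Therefore
$$u=\nu+d(t\rho)$$
descends from $\Sigma\times\mathbf R$ to the mapping torus, the quotient by $(x,t)\mapsto(\varphi x,t-1)$. It equals $dt$ near the disc in $T$ and vanishes near the disc in $T'$.

Given a piece $E'\to N'$ of genus $h$, remove both discs and insert $E'$ in place of the one in $T$. We obtain a piece $E_\epsilon$ of genus $h+2$ over $N'\times S^1$, with the additional class $u_{j+1}=u$.

Represent $\omega$ by a form which comes from $E'$ on the inserted part and from the three-dimensional mapping torus elsewhere. Then $\omega^2$ and $u_1,\dots,u_j$ are supported in the inserted part, where $u=dt$. So the classes $\pi_*(\omega^eu_A)$ with $A\subset\{1,\dots,j\}$ are pulled back from $N'$, and
$$\pi_*(\omega^eu_A\,u)=\pi_*(\omega^eu_A)\,dt\qquad\text{if }A\ne\emptyset\text{ or }e\ge2.\tag{14}$$
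In the two remaining cases,
$$\pi_*u=0,\qquad\pi_*(\omega u)=2(h+\epsilon)\,dt.\tag{15}$$

The first equality in (15) holds by degree. The class $\pi_*(\omega u)$ vanishes on $N'\times\{\mathrm{pt}\}$, because there $u$ is supported in the constant part of the family. Over $\{\mathrm{pt}\}\times S^1$, take a vector field on the fibre which has isolated zeros and equals $\partial_\vartheta$ on the annuli. It is $\varphi$-invariant, so its zeros sweep out circles representing $-\omega$. The integral of $u$ along such a circle is $1$ on the side of $T$ and $0$ on the other side. The total index on the side of $T$ is the Euler characteristic $-2(h+\epsilon)$. This proves (15).

Consider $(h+1)E_0-hE_1$. By (15), it annihilates every monomial containing $\sigma_0\gamma_{j+1}$ or $\sigma_1\gamma_{j+1}$. By (14), on any other monomial it takes the value which $E'$ takes on the monomial with $\gamma_{j+1}$ replaced by $1$. This replacement preserves the number of factors. So the construction, extended linearly, takes primitive combinations of type $(d,j)$ to primitive combinations of type $(d,j+1)$.

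Finally, if $E'$ is a disc over a point with no classes, then $E_1$ is primitive of type $(1,1)$ and has genus two. Since $w(d,j+1)=w(d,j)+2$, we obtain all types in the required genus. ∎

**4.3. The targets.** Take
$$V=X\times Y^a\times C^{a'},\qquad a,a'\ge1.$$
Here $X$ is an abelian surface, $Y\subset\mathbf P^5$ is a smooth hypersurface of large degree, and $C$ is a curve of large genus.

The Gromov–Witten classes of $X$ vanish unless the genus and the degree are both zero. In genus zero and nonzero degree, those of $C$ vanish, and so do those of $Y$, because $\overline M_{0,0}(Y,\beta)$ has negative virtual dimension. By the product formula [Be], the geometric system of $V$ is the *classical* one:
$$I^{cl}_{0,n,0}(\gamma_1\otimes\dots\otimes\gamma_n)=\int_V\gamma_1\cdots\gamma_n,$$
and all other classes are zero.

This system satisfies the Virasoro constraints. The coefficient of $\hbar^{-1}$ vanishes by the genus zero theorem ([LT], [G2]). The second derivatives of $F_0$ depend only on the cup product of the two classes. Hence the coefficients of $\hbar^0$ are linear combinations of the numbers $\chi(V,\Omega^p)$ and of Chern numbers. These vanish because of the factor $X$. There are no other coefficients.

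Choose bases of pure Hodge type in the primitive $H^4$ of each copy of $Y$ and in $H^1$ of the first copy of $C$. Select some basis elements of type $(2,2)$, $(1,0)$ or $(0,1)$, and call them *letters*. Divide the letters into *blocks*, so that letters of one block come from different factors of $V$.

Let $\Lambda$ be the supercommutative algebra generated by the letters and by an element $\xi$ of degree two, with the following relations. All squares of generators vanish. The product of $\xi$ with any letter vanishes. The product of two letters from different blocks vanishes.

Let $\beta$ be the class of a curve cut out by hyperplanes in the first copy of $Y$, and let $\mathsf h$ be the hyperplane class of that copy. There is a homomorphism $\phi:H\to\Lambda$ which fixes the letters, sends $\mathsf h$ to $(\mathsf h,\beta)\xi$, and kills $H^{>0}(X)$ and all remaining generators. It satisfies
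$$\phi(D)=(D,\beta)\,\xi\qquad\text{for all }D\in H^2(V).$$

Consider a monomial $M=\prod\kappa_{a_\nu}\prod_A\sigma_{d_A}\gamma_A$, where $A$ runs over the blocks. Let $w^+(M)$ be the sum of the positive weights of its factors. Call $M$ *balanced* if
$$\sum(d+p-1)=\sum(d+q-1)=(3-\delta)(g-1)+(c_1,\beta).\tag{16}$$
The sums are taken over the factors $\sigma_d\gamma$ of $M$, with $\gamma\in H^{p,q}$, including the factors $\kappa_a=\sigma_{a+1}1$.

If all letters of $M$ have type $(2,2)$, the two sums are equal and nonnegative, while the right side is negative. Such an $M$ can be balanced by adjoining factors $\sigma_0\alpha$, where $\alpha$ runs over equally many letters of types $(1,0)$ and $(0,1)$, each forming its own block. This does not change $w^+(M)$.

**4.4. Proposition.** *Let $M$ be balanced and let $w^+(M)\le g$. There are maps $J^M_n:H^{\otimes n}\to H^*(\overline M_{g,n})$, factoring through $\phi$, with the following properties.*

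*a) Among monomials whose arguments belong to the monomial basis of $\Lambda$, the $\sigma$-correlators of $J^M$ equal $1$ on $M\cdot(\sigma_0\xi)^m$ for all $m\ge0$, and vanish on all others. Here $\sigma_01$ and $\sigma_11$ are treated as constants.*

*b) If $J$ is any linear combination of such $J^M$ with the same $\phi$, placed in genus $g$ and degree $\beta$, then $I^{cl}+J$ is a system.*

**Proof.** For each factor of $M$, take a primitive combination from Lemma 4.2.1, with the parities of the corresponding letters. Insert the pieces in place of disjoint discs in a fixed closed surface of genus $g-w^+(M)$. We get a formal combination of bundles $\pi:E\to N$ of genus $g$, where $N$ is the product of the bases.

Send each letter to its class $u_i$. Send $\xi$ to the class dual to a constant section lying outside the pieces. This defines a homomorphism $f:\Lambda\to H^*(E)$ with $\pi_*f(\xi)=1$ and $\omega f(\xi)=0$.

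Choose complex structures on the fibres. Let $E[n]$ be the pullback to $N$ of the space of $n$-pointed curves with rational tails over $M_g$. It is a closed oriented manifold, with maps $\mu:E[n]\to\overline M_{g,n}$ and $\mathrm{pr}_i:E[n]\to E$. Define $J^M_n$ by Poincaré duality:
$$\int_{\overline M_{g,n}}\eta\,J^M_n(\gamma_1\otimes\dots\otimes\gamma_n)=\int_{E[n]}\mu^*\eta\,\prod_i\mathrm{pr}_i^*f\phi(\gamma_i).\tag{17}$$
On the right we sum over the formal combination and keep only the part in which each letter occurs exactly once. Equivalently, we rescale the images of the letters by independent parameters and extract the coefficient of their product. This operation preserves all linear identities.

For $\eta=\prod\omega_i^{d_i}$, the right side of (17) is $\int_N\prod\pi_*(\omega^{d_i}f\phi(\gamma_i))$. A factor containing letters comes from the base of a single piece, and each $\kappa_a$ is the sum of the corresponding classes of the pieces. By primitivity, a nonzero term must give each piece exactly one factor, of its own type. This proves a), after division by a nonzero constant.

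We check the axioms. Effectivity, covariance, the fundamental class axiom and mapping to a point are clear. The divisor axiom follows from $\pi_*f\phi(D)=(D,\beta)$. Since each letter occurs once, the difference $\deg J^M_n(\gamma)-\sum\deg\gamma_i$ is a constant. By a) and (16), it is the constant required by the grading axiom.

The image of $\mu$ meets only the boundary divisors $D_S$. The map $\mu$ is transverse to $D_S$, and the preimage is $E[n-|S|+1]\times\overline M_{0,|S|+1}$. Hence
$$\iota_S^*J_n(\gamma_1,\dots,\gamma_n)=J_{n-|S|+1}\big(\gamma_S,(\gamma_i)_{i\notin S}\big)\otimes1,\tag{18}$$
and $J_n$ restricts to zero on all other boundary divisors. Formula (18) is exactly the contraction of $J$ with $I^{cl}$.

It remains to see that the contraction of $J$ with $J$, and the contraction of two arguments of $J$, are zero. In each Künneth component of the diagonal of $V$, at least one of the two classes has positive degree along $X$. It is therefore killed by $\phi$.

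Thus the axioms hold. All $U_k$ in (1) vanish, so the correlators of the new system are its modified correlators. ∎

**4.5. Proof of Theorem 4.1.** a) Take $a=\max(j,1)$. Let $\gamma_1,\dots,\gamma_j$ be letters from different copies of $Y$, forming one block. Balance the monomial $\sigma_d(\gamma_1\cdots\gamma_j)$ and call the result $M$. Then $w^+(M)\le g$. By Proposition 4.4, the system $I^{cl}+J^M$ has the required $\sigma$-correlators. Its conventional correlators of genus $g$ cannot all be geometric, since by 1.2 they determine the $\sigma$-correlators.

b) Take $a=1$ and $a'=\delta-6$. Let every block consist of one letter, so that $\phi(\mathfrak m^2)=0$. Choose letters $\gamma_0,\dots,\gamma_k$ of type $(2,2)$ and a skew-symmetric linear function $\Phi$ on $\mathbf C[z_0,\dots,z_k]$ as follows.

- In the first case let $k=r$. Put $\Phi(z^e)$ equal to the sign of $e=(e_0,\dots,e_r)$ if $e$ is a permutation of $(0,\dots,r)$, and to zero otherwise.
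- In the second case let $k=1$. Put $\Phi(z_0^r)=1$ and $\Phi(z_1^r)=-1$, and let $\Phi$ vanish on the other monomials.

For $M=\prod\kappa_{a_\nu}\prod_i\sigma_{e_i}\gamma_i$ put
$$\ell(M)=\Phi\Big(z^e\prod_\nu\big(-z_0^{a_\nu}-\dots-z_k^{a_\nu}\big)\Big).$$
If $\ell(M)\ne0$, the $e_i$ are distinct, by skew-symmetry. In the first case, comparing degrees shows that $M$ has no factors $\kappa_a$ and that
$$w^+(M)=\sum_{s=1}^r(3s-1)=\frac{r(3r+1)}2.$$
In the second case $\sum a_\nu+\sum e_i=r$ and some $e_i$ is positive, so $w^+(M)\le3r-1$. In both cases $w^+(M)\le g$.

All these monomials are balanced by the same odd letters. Put $J=\sum\ell(M)J^M$, where each $M$ has been balanced in this way.

*The correlators of $J$.* If all arguments lie in $\mathfrak m$, then by (18) the class $J_n$ restricts to zero on the whole boundary. By (6), we may then replace $\psi_i$ by $\omega_i$ and $\tilde\kappa_a$ by $\kappa_a+\sum\omega_i^a$. By the choice of $\ell$, every multiple of a class $\tilde\kappa_a$ with $a\ge1$ gives zero. Hence every reduced correlator with an argument $1$ vanishes. The only nonzero reduced correlators are
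$$\Big\langle(\tau_0\xi)^m\prod_\alpha\tau_0\alpha\prod_{i=0}^k\tau_{e_i}\gamma_i\Big\rangle=\Phi(z^e),\tag{19}$$
where $\alpha$ runs over the odd letters. Whenever (19) is nonzero, it contains a factor of order $r$. The string and dilaton equations do not raise orders, so all correlators of $J$ with orders less than $r$ vanish.

*The Virasoro constraints.* Let $\mathcal Z$ be the partition function of $I^{cl}+J$, and put $\mathcal E_l=\mathcal Z^{-1}L_l\mathcal Z$. The terms not involving $J$ cancel by 4.3. The terms in which both derivatives fall on $J$ vanish, by the same argument as the contractions in 4.4. So $\mathcal E_l$ is linear in $J$.

We have $\mathcal E_{-1}=0$ by the string equation, and $\mathcal E_0=0$ by (16) and the divisor and dilaton equations. The commutator $[L_l,L_{-1}]$ is a multiple of $L_{l-1}$, and $L_l$ commutes with the dilaton operator. Therefore, once $\mathcal E_{l-1}=0$, the coefficients of $\mathcal E_l$ satisfy the homogeneous string and dilaton equations. By induction on $l$, it is enough to show that the left side of (12), calculated with $J$, vanishes for reduced $y$ and $l\ge1$.

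The last sum in (12) vanishes because $\phi(\mathfrak m^2)=0$. When $\mathcal L_l$ acts on a factor with argument $1$, $\xi$ or an odd letter, it produces one of the following: a factor $\tau_m1$ with $m\ge2$; a factor of positive order with argument $\xi$ or an odd letter; or an argument in $\mathfrak m^2$. By (19), all these terms vanish. What remains is zero or has the form
$$\Phi\Big(\sum_{i=0}^k[b+e_i]^l_0\,z_i^l\,z^e\Big),\qquad b=\frac{5-\delta}2 .$$

In the first case this expression is skew-symmetric in $e$. It can be nonzero only if $\sum e_i=r(r+1)/2-l$. But then two of the $e_i$ coincide, so it vanishes.

In the second case $b=-r$, and only terms with $e_i+l=r$ contribute. Their coefficient $[b+e_i]_0^l$ contains the factor $b+e_i+l=0$. ∎

**4.6. Remarks.** a) The odd letters serve only to satisfy (16). They make $p_*J(\dots,\alpha)$ nonzero for some $\alpha\in H^1(V)$, whereas this class vanishes for a geometric system. If one adds this vanishing to the axioms, Theorem 4.1 still holds with the classical system in place of the geometric one.

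To see this, take $C=\mathbf P^1$, take $Y$ of odd degree, and use no odd letters. Replace $\beta$ by $k\beta+m[C]$, and send the point class of the first copy of $C$ to $m\xi$. A suitable choice of $k\in\{1,2\}$ and $m\ge0$ gives (16). The classical system is now the degree zero part of the geometric one, and the rest of the proof is unchanged.

b) For fixed $\delta\ge7$, Theorems 3.2 and 4.1 place the order needed under the Virasoro constraints between $\sqrt{2g/3}+O(1)$ and $\sqrt{2g}+O(1)$. We do not know the exact constant. We also do not know whether the classes $J$ can be chosen algebraic, or whether two projective varieties can have the same primary correlators and different descendants.

## References

[Be] K. Behrend. *The product formula for Gromov–Witten invariants.* J. Algebraic Geom., 8 (1999), 529–541.

[BP] P. Belorousski, R. Pandharipande. *A descendent relation in genus 2.* Ann. Scuola Norm. Sup. Pisa, 29 (2000), 171–191.

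[Bo] S. Boldsen. *Improved homological stability for the mapping class group with integral or twisted coefficients.* Math. Z., 270 (2012), 297–329.

[CF] T. Church, B. Farb. *Parameterized Abel–Jacobi maps and abelian cycles in the Torelli group.* J. Topology, 5 (2012), 15–38.

[CJWZ] E. Clader, F. Janda, X. Wang, D. Zakharov. *Topological recursion relations from Pixton's formula.* arXiv:1704.02011.

[D] V. Dotsenko. *Twisted logarithmic de Rham complexes and the rational hit conjecture.* arXiv:2610.26028.

[EHX] T. Eguchi, K. Hori, C.-S. Xiong. *Quantum cohomology and Virasoro algebra.* hep-th/9703086.

[FP] C. Faber, R. Pandharipande. *Relative maps and tautological classes.* J. Eur. Math. Soc., 7 (2005), 13–49.

[FF] B. Feigin, D. Fuchs. *Homology of the Lie algebra of vector fields on the line.* Funct. Anal. Appl., 14 (1980), 201–212.

[Ga] A. Gathmann. *Topological recursion relations and Gromov–Witten invariants in higher genus.* math/0305361.

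[G1] E. Getzler. *Topological recursion relations in genus 2.* In: Integrable systems and algebraic geometry, World Scientific, 1998, 73–106.

[G2] E. Getzler. *The Virasoro conjecture for Gromov–Witten invariants.* Contemp. Math., 241 (1999), 147–176.

[Gi] A. Givental. *Gromov–Witten invariants and quantization of quadratic Hamiltonians.* Mosc. Math. J., 1 (2001), 551–568.

[GKP] T. Graber, J. Kock, R. Pandharipande. *Descendant invariants and characteristic numbers.* Amer. J. Math., 124 (2002), 611–647.

[I1] E. Ionel. *Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$.* Inv. Math., 148 (2002), 627–658.

[I2] E. Ionel. *Relations in the tautological ring of $\mathcal M_g$.* Duke Math. J., 129 (2005), 157–186.

[JW] F. Janda, X. Wang. *Structures in topological recursion relations.* arXiv:2601.20673.

[KK] A. Kabanov, T. Kimura. *A change of coordinates on the large phase space of quantum cohomology.* math/9907096.

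[KM1] M. Kontsevich, Yu. Manin. *Gromov–Witten classes, quantum cohomology, and enumerative geometry.* Comm. Math. Phys., 164 (1994), 525–562.

[KM2] M. Kontsevich, Yu. Manin. *Relations between the correlators of the topological sigma-model coupled to gravity.* Comm. Math. Phys., 196 (1998), 385–398.

[LT] X. Liu, G. Tian. *Virasoro constraints for quantum cohomology.* J. Diff. Geom., 50 (1998), 537–591.

[LW] X. Liu, C. Wang. *An AI-generated proof of Virasoro conjecture for Gromov–Witten invariants.* arXiv:2612.22837.

[L] E. Looijenga. *Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel–Jacobi map.* J. Algebraic Geom., 5 (1996), 135–150.

[Mi] E. Miller. *The homology of the mapping class group.* J. Diff. Geom., 24 (1986), 1–14.

[Mo] S. Morita. *Generators for the tautological algebra of the moduli space of curves.* Topology, 42 (2003), 787–819.

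[PPZ] R. Pandharipande, A. Pixton, D. Zvonkine. *Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures.* J. Amer. Math. Soc., 28 (2015), 279–309.

[PZ] R. Pandharipande, D. Zvonkine. *Cohomological field theories with non-tautological classes.* arXiv:1802.08981.

[RW] O. Randal-Williams. *Resolutions of moduli spaces and homological stability.* J. Eur. Math. Soc., 18 (2016), 1–81.

[W] T. Wennink. *Reconstruction theorems for genus 2 Gromov–Witten invariants.* arXiv:2210.04038.

[Y] Q. Yin. *Cycles on curves and Jacobians: a tale of two tautological rings.* arXiv:1407.2216.
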